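\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exs}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
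\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hd}{\operatorname{top}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\pa}[2]{\langle #1,\,#2\rangle}

\title{Projective-injective modules, Kazhdan--Lusztig cells and symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazorchuk and Stroppel proved that the projective-injective modules in a regular integral block of parabolic category $\cO$ have symmetric endomorphism algebras. We extend this to the category generated, under tensoring with finite dimensional modules, by an arbitrary simple module over a simple complex Lie algebra. The main step is to compute the Nakayama automorphism of the algebra underlying any simple transitive $2$-representation of Soergel bimodules for a finite Coxeter group. This algebra is symmetric for all cell $2$-representations, and for all simple transitive $2$-representations if the group is irreducible, but not always in type $E_7\times F_4$. This answers a question of Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang.
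\end{abstract}

\tableofcontents

\section{Introduction}

A finite dimensional algebra $B$ is {\it Frobenius} if it has a linear form $t$ such that $(f,g)\mapsto t(fg)$ is non-degenerate. The rule $t(gf)=t(\nu(f)g)$ then defines the {\it Nakayama automorphism} $\nu$, which describes the Serre functor on perfect complexes. The algebra is {\it symmetric} if $\nu$ is inner, or equivalently if $B\cong B^*$ as bimodules. Whether $\nu$ fixes the simple modules, that is whether $B$ is {\it weakly symmetric}, can be read off from the tops and socles of the projective modules. Symmetry is a condition on morphisms and is much harder to detect.

Let $\mg$ be a semisimple complex Lie algebra. Confirming a conjecture of Khovanov, Mazorchuk and Stroppel proved that $\End_\mg(Q)$ is symmetric if $Q$ is a projective-injective module in a regular integral block of a parabolic category $\cO^\p$ (\cite[Theorem~4.6]{MS1}). Another approach was given in \cite{MM2}. Singular integral blocks were treated by Hu and Lam, and by Coulembier and Mazorchuk in the appendix to \cite{HL}.

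The modules in \cite{MS1} are indexed by a Kazhdan--Lusztig cell of a special kind, and they form a simple transitive $2$-representation of the category of Soergel bimodules. Such $2$-representations were studied for all finite Coxeter groups by Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang. They showed that the underlying algebras are positively graded and weakly symmetric, and left open whether they are symmetric, already for cell $2$-representations (see the end of the introduction of \cite{MMMTZ}). For Weyl groups, the individual modules attached to an arbitrary cell are Calabi--Yau objects by \cite{Ma}. This leaves three questions.
\begin{itemize}
\item Is the algebra attached to an arbitrary cell symmetric?
\item Is the algebra of an arbitrary simple transitive $2$-representation symmetric?
\item Does the theorem of Mazorchuk and Stroppel hold outside category $\cO$?
\end{itemize}

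We show that, for every finite Coxeter group $W$ and every simple transitive $2$-representation, the Nakayama automorphism is
\[
\nu(f)=(-1)^{\deg f}f
\]
(Theorem~\ref{nakayama}), and we determine when it is inner (Theorem~\ref{criterion}). The answer to the first question is then always positive (Corollary~\ref{cells}). The answer to the second is positive if $W$ is irreducible, including the types $H_3$ and $H_4$ (Theorem~\ref{irreducible}). For a Weyl group it is negative precisely when there are two different irreducible components, one of type $E_7$ or $E_8$ and the other of type $F_4$ or $E_8$ (Theorem~\ref{weyl}).

For the third question, let $L$ be {\it any} simple $\mg$-module. Let $\cT(L)$ be the category of direct summands of the modules $V\otimes L$, with $V$ finite dimensional. These modules need not have finite length (\cite{St}). We prove that the projective and the injective objects of $\cT(L)$ coincide, that there are enough of them, and that {\it their endomorphism algebras are symmetric whenever $\mg$ is simple} (Theorem~\ref{lie}). There is no assumption on the central character. The same holds for semisimple $\mg$ without a pair of components as above, and for all $\mg$ if $L$ lies in $\cO$. The results of \cite{MS1} and \cite{HL} are the case where $L$ is a simple parabolic Verma module.

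The proof compares two natural pairings on certain multiplicity spaces. It follows the pattern of the theory of modified traces (\cite{GKP}) and of Schaumann's work on module traces over pseudo-unitary fusion categories (\cite{Sch}). The positivity it needs comes from the relative Hodge--Riemann relations of Elias and Williamson (\cite{EW3}). Elias, Rogel and Tubbenhauer use the same kind of scalars to express dimensions in asymptotic Hecke categories (\cite{ERT}).

\medskip
\noindent{\bf How to read the paper:} Section~\ref{s2} states the results we quote and describes the projective objects of a simple transitive $2$-representation. Section~\ref{s3} contains the main argument, whose key step is Proposition~\ref{scalar}. The first two questions are answered in Section~\ref{s4}, and the third in Section~\ref{s5}. The classification from \cite{MMMTZ} enters only through Theorem~\ref{weyl}. It is not needed for cells, for irreducible $W$ or for simple $\mg$.

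\section{Soergel bimodules and their simple module categories}\label{s2}

\subsection{Soergel bimodules}

Let $W$ be a finite Coxeter group with length function $\ell$. Let $R$ be the ring of polynomial functions on its geometric representation, with linear forms in degree $2$, and let $R_+$ be the ideal generated by the linear forms. We fix a real dominant regular linear form $\rho$.

Let $\cS$ be the complexification of the real category of Soergel bimodules (\cite{So3,EW1}), with morphisms of all degrees. We write $\one$ for the unit, so that $\End(\one)$ is the complexification of $R$. Tensor products are written by juxtaposition or by $\otimes$. For example, $G\rho H$ is the endomorphism of $GH$ given by multiplication by $\rho$ in the middle. The indecomposable objects are denoted by $F_x$, $x\in W$. Morphisms $F_x\to F_y$ have non-negative degrees, and those of degree zero form a space of dimension $\delta_{x,y}$.

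The usual cups and caps make $\cS$ strictly pivotal (\cite{EW2}). Thus each $G$ has a biadjoint $G^*$, with $G^{**}=G$ and $(GH)^*=H^*G^*$. There are adjunction morphisms
\[
u_G:\one\to G^*G,\qquad c_G:G^*G\to\one
\]
of degree zero, and the two mates of a morphism $\varphi:G\to H$ coincide. We denote them by $\varphi^*:H^*\to G^*$.

Over the reals, Bott--Samelson bimodules carry intersection forms (\cite[Section~2]{EW3}). Taking adjoints for these forms, $\varphi\mapsto\varphi^\dagger$, reverses compositions and preserves degrees and tensor products. For a simple reflection $s$, with root $\alpha$ and Demazure operator $\partial$, the form on $F_sF_s=R\otimes_{R^s}R\otimes_{R^s}R$ pairs $f\otimes g\otimes h$ and $f'\otimes g'\otimes h'$ to $\partial(\partial(ff')gg')hh'$. Hence $u_{F_s}(1)=\frac12(\alpha\otimes1\otimes1+1\otimes1\otimes\alpha)$ pairs with $f\otimes g\otimes h$ to $f\partial(g)h=c_{F_s}(f\otimes g\otimes h)$. It follows that
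\begin{equation}\label{dagger}
u_G^\dagger=c_G
\end{equation}
for all Bott--Samelson bimodules $G$, and that $\dagger$ commutes with $*$.

We realise $F_x$ as the image of a self-adjoint idempotent on the Bott--Samelson bimodule of a reduced expression, with the restricted form. Then $F_x^*$ is a realisation of $F_{x^{-1}}$ of the same kind, and \eqref{dagger} holds for $G=F_x$. Up to a positive scalar, the form on $F_x$ does not depend on the choices.

\subsection{Cells and the Hodge--Riemann relations}

We order the two-sided cells so that the summands of $GF_xH$ lie in or above the cell of $x$. Let $J$ be a two-sided cell, $a$ the value of Lusztig's $a$-function on $J$, and $\cD$ the set of Duflo involutions in $J$. We have $J=J^{-1}$. For $x\in J$ let $d(x)$ be the unique element of $\cD$ in the left cell of $x$.

Given a decomposition of an object into indecomposables, we say that a summand $F_z$ {\it occurs in degree $k$} if its inclusion has degree $k$. Its projection then has degree $-k$. We need the following facts, in which $x,y,z\in J$. The first three are Lusztig's properties of the $a$-function (\cite[Chapters~13--15 and~18]{Lu1}), translated by means of \cite{So3,EW1}. The last is \cite[Theorem~3.3]{EW3} in the lowest degree, where all vectors are primitive.

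\begin{enumerate}[(F1)]
\item $F_z$ occurs in $F_xF_y$ only in degrees $k$ with $|k|\le a$ and $k\equiv\ell(x)+\ell(y)+\ell(z)\pmod 2$. Its multiplicities in degrees $a$ and $-a$ are equal. We denote them by $\gamma_{x,y}^z$.
\item For $d,d'\in\cD$ we have $\gamma_{x^{-1},x}^d=\delta_{d,d(x)}$ and $\gamma_{d,d'}^z=\delta_{d,d'}\delta_{d,z}$. If $\gamma_{x,y}^z\neq0$, then $d(z)=d(y)$.
\item $\Hom(\one,F_x)$ and $\Hom(F_x,\one)$ vanish in degrees less than $a$. In degree $a$ they are one-dimensional if $x\in\cD$, and zero otherwise.
\item If $\iota:F_z\to F_xF_y$ is a real split monomorphism of degree $-a$, then $\iota^\dagger\circ(F_x\rho^aF_y)\circ\iota$ is a non-zero real scalar of sign $(-1)^{(\ell(x)+\ell(y)-\ell(z)-a)/2}$.
\end{enumerate}

Put $\sigma(x)=(-1)^{\ell(x)-a}$, and call $x$ {\it even} or {\it odd} according to this sign. By (F1) and (F2), Duflo involutions are even and
\begin{equation}\label{parity}
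\gamma_{x,y}^z\ne0\quad\Longrightarrow\quad\sigma(z)=\sigma(x)\sigma(y).
\end{equation}
For $d\in\cD$ we fix a non-zero real morphism $\eta_d:\one\to F_d$ of degree $a$ and put $\eps_d=\eta_d^\dagger$. Set
\[
D=\bigoplus_{x\in J}F_x,\qquad E=\bigoplus_{d\in\cD}F_d,\qquad \eta=(\eta_d):\one\to E,\qquad\eps=(\eps_d):E\to\one .
\]
Let $G,H$ be direct sums of objects $F_x$ with $x\in J$. We fix a real decomposition of $HG$ and write $\iota:(HG)_0\to HG$ for the inclusion of all summands from $J$ which occur in degree $-a$. Thus $(EE)_0=E$. By (F4),
\begin{equation}\label{HL}
\iota^\dagger\circ(H\rho^aG)\circ\iota\ \text{ is an automorphism of }(HG)_0 .
\end{equation}

\subsection{Simple module categories}\label{simplemod}

By a {\it module category} $\cM$ we mean the category of finitely generated projective modules over a non-zero finite dimensional $\mC$-algebra, with a $\mC$-linear action of $\cS$ in which $R_+$ acts nilpotently. No grading is assumed. We call $\cM$ {\it simple} if it has no proper non-zero $\cS$-stable ideal. In this case $\cM=\add(\cS X)$ for every object $X\neq0$, where $\add$ denotes the closure under finite direct sums and summands. Moreover, $R^W_+$ generates a nilpotent stable ideal and so acts as zero. Hence the simple module categories are the simple transitive $2$-representations considered in \cite{MMMTZ}.

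Until the end of Section~\ref{s3}, $\cM$ is a simple module category. ``Module'' means a finite dimensional module over its algebra. The action extends to all modules, by exact functors. Let $J$ be the {\it apex} of $\cM$, the unique maximal two-sided cell which does not act as zero (\cite[3.2]{ChM}). Each $F_x$ with $x\in J$ acts non-trivially. Summands from cells above $J$ act as zero, and we omit them from all decompositions. We use one general theorem (\cite[Theorem~11 of the arXiv version]{KMMZ}):
\begin{enumerate}[(F1)]
\setcounter{enumi}{4}
\item $F_xX$ is projective for every $x\in J$ and every module $X$.
\end{enumerate}

Thus $D\cong D^*$ turns short exact sequences into split ones, and by adjunction $DX$ is also injective. If $DX\ne0$, then $\add(DX)$ is $\cS$-stable and so equals $\cM$. This applies to a projective generator $P$, and gives $\Hom(P,DX)\cong\Hom(DP,X)\neq0$ for all $X\ne0$. Therefore
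\begin{equation}\label{generator}
\add(DX)=\cM\quad\text{for every module }X\neq0 .
\end{equation}
In particular, projective and injective modules coincide. A morphism of projective modules is {\it radical} if its image lies in the radical of the target.

We will use two bounds on degrees. By (F1), the summands of a product of $r$ factors $F_x$, $x\in J$, occur in degrees $k$ with $|k|\le(r-1)a$. Also, all morphisms of sufficiently large degree between the objects $F_x$, $x\in W$, act as zero, since their morphism spaces are finitely generated over $R$.

\subsection{Tops and socles}

The aim of this subsection is to show that $\rho^a$ identifies the top of a projective module with its socle. The weak symmetry which follows is known from \cite{MMMTZ}, but we need this particular identification.

\begin{lemma}\label{counit}
Let $L$ be a simple module and $x\in J$. Homogeneous morphisms $F_x\to\one$ and $\one\to F_x$ of degree greater than $a$ vanish on $L$. Moreover, $\eps_L$ is surjective and $\eta_L$ is injective.
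\end{lemma}

\begin{proof}
Let $\psi:F_x\to\one$ have degree greater than $a$. If $\psi_L\neq0$, then $\psi_L$ is surjective, and hence so is $(\psi^{\otimes r})_L$ for all $r$. But the restrictions of $\psi^{\otimes r}$ to the summands of $F_x^{\otimes r}$ have degree at least $r(a+1)-(r-1)a=r+a$. They act as zero for large $r$, a contradiction.

Since $DL\neq0$, the counit $D^*DL\to L$ is non-zero. So some homogeneous morphism $F_z\to\one$ with $z\in J$ is non-zero on $L$. By the first part and (F3), it is a multiple of some $\eps_d$. The other statements are dual.
\end{proof}

It follows that $E$ kills no non-zero module and that $\eps_X$ is surjective for every module $X$.

\begin{lemma}\label{nonzero}
We have $\rho^aP\neq0$ for every projective module $P\neq0$. Hence $\soc P\subset\rho^aP$.
\end{lemma}

\begin{proof}
By \eqref{HL}, the inclusion $\iota:E\to EE$ has a left inverse of the form $p=p'\circ(E\rho^aE)$, of degree $a$. The summands of $\ker p$ occur in degrees greater than $-a$. So the restrictions of $\eps\otimes\eps$ to them have degree greater than $a$. Let $q:P\to L$ be a simple quotient. By Lemma~\ref{counit} and naturality,
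\[
q\circ(\eps\otimes\eps)_P=q\circ(\eps\otimes\eps)_P\circ\iota_P\circ p_P .
\]
Choose a section $h:P\to EP$ of $\eps_P$, and compose both sides with $E(h)\circ h$. The left hand side becomes $q$. If $\rho^aP=0$, the right hand side becomes zero, because $p_P\circ E(h)=p'_P\circ E(h\circ\rho^a_P)$. This is a contradiction. The second statement follows since indecomposable projectives have simple socle.
\end{proof}

\begin{lemma}\label{radical}
Let $x,y\in J$, and let $\varphi:F_x\to F_y$ be homogeneous of positive degree. Then $\varphi_L$ is radical for every simple module $L$.
\end{lemma}

\begin{proof}
Otherwise the image of $\varphi_L$ contains a non-zero projective module, so $\rho^a\circ\varphi_L\ne0$ by Lemma~\ref{nonzero}. If $I$ is the injective hull of $L$, then $L\subset\rho^aI$. Hence $\psi=\rho^a\otimes\varphi\otimes\rho^a$ is non-zero on $I$. By \eqref{generator}, $\psi_{DX}\neq0$ for every $X\neq0$.

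Let $f$ be a non-zero morphism of modules, with image $X$. The horizontal composite of $\psi$ and $D(f)$ is a surjection, followed by $\psi_{DX}$, followed by an injection. So it is non-zero. By induction, $(\psi\otimes\id_D)^{\otimes r}$ acts non-trivially for all $r$. However, its components between indecomposable summands have degree at least $r(4a+1)-2(2r-1)a=r+2a$. For large $r$ this is a contradiction.
\end{proof}

\begin{lemma}\label{extreme}
Let $G,H$ be direct sums of objects $F_x$ with $x\in J$. Let $L$ be simple, and let $q:GL\to\rho^aGL$ be the surjection induced by $\rho^a$. Then $H(q)\circ\iota_L:(HG)_0L\to H(\rho^aGL)$ is an isomorphism. On the remaining summands of $HG$, the map $H(q)$ is radical.
\end{lemma}

\begin{proof}
The map $(H\rho^aG)_L$ is $H(q)$ followed by a split monomorphism. By \eqref{HL}, $H(q)\circ\iota_L$ is injective. The component of $H\rho^aG$ from a summand in degree $k>-a$ to a summand in degree $k'\le a$ has degree $k+2a-k'>0$. So Lemma~\ref{radical} gives the last statement. As $H(q)$ is surjective, Nakayama's lemma shows that $H(q)\circ\iota_L$ is surjective.
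\end{proof}

\begin{prop}\label{topsocle}
If $L$ is simple, then $EL$ is both the projective cover and the injective hull of $L$. For every projective module $P$, the element $\rho^a$ induces an isomorphism $\hd P\to\soc P$, natural in $P$.
\end{prop}

\begin{proof}
By Lemmas~\ref{counit} and~\ref{nonzero} we have $L\subset\soc EL\subset\rho^aEL$. Lemma~\ref{extreme} gives $E(\rho^aEL)\cong EL$. Since $E$ is exact and kills no non-zero module, both inclusions are equalities. Thus $EL$ is indecomposable with socle $\rho^aEL=L$. Its top is $L$ by Lemma~\ref{counit}.
\end{proof}

Let $L_1,\dots,L_n$ be the simple modules. For each $i$ there is exactly one $d_i\in\cD$ with $F_{d_i}L_i\ne0$, and $P_i=F_{d_i}L_i$ is the projective cover of $L_i$. We call $B=\End(\bigoplus_iP_i)$ the {\it algebra of $\cM$}.

Let $x\in J$ and $d=d(x)$. The components of $u_{F_x}$ along the summands of $F_x^*F_x$ have degree at most $a$. By (F2), (F3) and \eqref{dagger}, we therefore have, on all modules,
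\begin{equation}\label{factor}
u_{F_x}=\iota_x\circ\eta_d,\qquad c_{F_x}=\eps_d\circ\iota_x^\dagger .
\end{equation}
Here $\iota_x$ is a real multiple of the inclusion of the unique summand $F_d$ in degree $-a$. It is non-zero because $F_x$ acts non-trivially. In particular,
\begin{equation}\label{colour}
F_xL_i\neq0\iff d_i=d(x).
\end{equation}

\section{Nakayama automorphisms}\label{s3}

\subsection{Two pairings}

Let $P$ be projective and $L$ simple. For $f:P\to L$ and $g:L\to P$, let $\pa fg\in\End(L)=\mC$ be the composite
\[
L\xrightarrow{\ g\ }\soc P\xrightarrow{(\rho^a)^{-1}}\hd P\xrightarrow{\ f\ }L .
\]
This is a perfect pairing. For a morphism $h$ between projective modules, naturality gives
\begin{equation}\label{move}
\pa{f\circ h}g=\pa f{h\circ g}.
\end{equation}
If $f_\alpha$ and $g_\alpha$ run through dual bases, for all simple modules $L$, then $\rho^a_P=\sum_\alpha g_\alpha\circ f_\alpha$.

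Let $\cK$ be the class of objects of $\cS$ whose summands all lie in or above $J$. For $G\in\cK$ put
\[
V_G(j,i)=\Hom(GL_i,L_j),\qquad V_x(j,i)=V_{F_x}(j,i).
\]
Under adjunction, $f:GL_i\to L_j$ and $g:L_j\to GL_i$ correspond to
\[
f^\flat=G^*(f)\circ u_G:L_i\to G^*L_j,\qquad g^\flat=c_G\circ G^*(g):G^*L_j\to L_i .
\]
This gives a second perfect pairing between the same two spaces. So there is a unique automorphism $T$ of $V_G(j,i)$ with
\begin{equation}\label{defT}
\pa{Tf}g=\pa{g^\flat}{f^\flat}\qquad\text{for all }f,g.
\end{equation}

\begin{lemma}\label{monoidal}
Let $G,H\in\cK$ and $f\in V_G(j,i)$.
\begin{enumerate}[(1)]
\item For $\varphi:H\to G$ in $\cS$ we have $T(f\circ\varphi_{L_i})=Tf\circ\varphi_{L_i}$.
\item For $f'\in V_H(k,j)$ we have $T(f'\circ H(f))=Tf'\circ H(Tf)$.
\item For $x,y\in J$ there is an isomorphism
\[
\bigoplus_jV_y(k,j)\otimes V_x(j,i)\ \cong\ \bigoplus_{z\in J}V_z(k,i)^{\oplus\gamma_{y,x}^z}
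\]
which intertwines $T\otimes T$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two mates of $\varphi$ agree, so $(f\circ\varphi)^\flat=\varphi^*\circ f^\flat$ and $(\varphi\circ g)^\flat=g^\flat\circ\varphi^*$ for $g:L_j\to HL_i$. Now apply \eqref{move} to both sides of \eqref{defT}.

(2) Let $g:L_k\to HGL_i$, and put $h=c_H\circ H^*(g):H^*L_k\to GL_i$. The definitions give
\[
(H(Tf)\circ g)^\flat=Tf\circ h,\qquad (h\circ f'^\flat)^\flat=g^\flat\circ G^*(f'^\flat),
\]
and $G^*(f'^\flat)\circ f^\flat=(f'\circ H(f))^\flat$. Using \eqref{move} and \eqref{defT} alternately, we obtain
\begin{align*}
\pa{Tf'\circ H(Tf)}g&=\pa{Tf'}{H(Tf)\circ g}=\pa{Tf\circ h}{f'^\flat}=\pa{Tf}{h\circ f'^\flat}\\
&=\pa{g^\flat\circ G^*(f'^\flat)}{f^\flat}=\pa{g^\flat}{(f'\circ H(f))^\flat}.
\end{align*}

(3) The left hand side is $\Hom(F_y(\hd F_xL_i),L_k)$. By Proposition~\ref{topsocle}, the map $q$ in Lemma~\ref{extreme} is the projection onto the top. Hence $f'\otimes f\mapsto f'\circ F_y(f)\circ\iota_{L_i}$ is an isomorphism onto the right hand side. It intertwines the operators by (1) and (2).
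\end{proof}

For $G\in\cK$ and $h\in\End(GL_i)$ put $\tau(h)=\pa{c_G}{G^*(h)\circ u_G}$, where $c_G$ and $u_G$ are evaluated at $L_i$. For $f$ and $g$ as in \eqref{defT}, equation \eqref{move} gives $\tau(g\circ f)=\pa{g^\flat}{f^\flat}=\pa{Tf}g$. Summing over dual bases, we get
\begin{equation}\label{tau}
\tau(\rho^a_{GL_i})=\sum_j\tr\bigl(T\mid V_G(j,i)\bigr).
\end{equation}

\begin{lemma}\label{positive}
\begin{enumerate}[(1)]
\item $T$ is the identity on the one-dimensional space $V_{d_i}(i,i)$, and $\tau(\rho^a_{P_i})=1$.
\item If $d(x)=d_i$, then $\sigma(x)\sum_j\tr(T\mid V_x(j,i))$ is a positive real number.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d_i$. We have $V_d(j,i)=0$ for $j\ne i$, and $V_d(i,i)$ is spanned by $\eps_d$. Write $T\eps_d=\lambda\eps_d$, with $\lambda\neq0$. By Lemma~\ref{monoidal}(2), the surjection $\eps_d\otimes\eps_d:F_dF_dL_i\to L_i$ is an eigenvector of $T$ with eigenvalue $\lambda^2$. Its restriction to some summand of $F_dF_d$ is non-zero. By Lemma~\ref{counit} and (F3), this restriction is a multiple of $\eps_d$. Lemma~\ref{monoidal}(1) now gives $\lambda^2=\lambda$. Together with \eqref{tau}, this proves (1).

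Let $\mu_x$ be the scalar $\iota_x^\dagger\circ(F_x^*\rho^aF_x)\circ\iota_x$. By \eqref{factor} and \eqref{move} we have $\tau(\rho^a_{F_xL_i})=\mu_x\pa{\eps_d}{\eta_d}$. For $x=d$ the left hand side is $1$. Hence $\tau(\rho^a_{F_xL_i})=\mu_x/\mu_d$. By (F4), $\mu_x$ has sign $(-1)^{(2\ell(x)-\ell(d)-a)/2}$. So $\mu_x/\mu_d$ has sign $(-1)^{\ell(x)-\ell(d)}=\sigma(x)$, and (2) follows from \eqref{tau}.
\end{proof}

\subsection{A Perron--Frobenius argument}

We use Wielandt's theorem (\cite[Theorem~8.4.5]{HJ}). Let $N$ be a square matrix with positive entries and $C$ a complex matrix with $|C|\le N$ entrywise. If the spectral radius of $C$ is at least that of $N$, then $C=\zeta UNU^{-1}$, where $|\zeta|=1$ and $U$ is diagonal and unitary.

\begin{prop}\label{scalar}
There are $w_1,\dots,w_n\in\mC^\times$ such that, for all $x\in J$ and all $i,j$, the operator $T$ acts on $V_x(j,i)$ as the scalar $\sigma(x)w_j/w_i$.
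\end{prop}

\begin{proof}
Let $\Lambda(j,i)\subset\mC^\times$ be the set of eigenvalues of the operators $\sigma(x)T$ on the spaces $V_x(j,i)$, $x\in J$. It is finite, and it is non-empty by \eqref{generator}. Lemma~\ref{monoidal}(3) and \eqref{parity} give
\[
\Lambda(k,j)\,\Lambda(j,i)\subset\Lambda(k,i).
\]
So $\Lambda(i,i)$ consists of roots of unity. Multiplying $\Lambda(j,i)$ by a fixed element of $\Lambda(i,j)$, we see that all its elements have the same absolute value. By the same inclusion, this value is $m_j/m_i$ for suitable positive numbers $m_1,\dots,m_n$.

\medskip
{\it Claim 1: There are $w_i\in\mC^\times$ with $\Lambda(j,i)=\{w_j/w_i\}$.}

Define $n\times n$ matrices by
\[
N_x(j,i)=\dim V_x(j,i),\qquad C_x(j,i)=\sigma(x)\tr(T\mid V_x(j,i)).
\]
Put $N=\sum_{x\in J}N_x$ and $C=\sum_{x\in J}C_x$. The entries of $N$ are positive, and $|C(j,i)|\le N(j,i)\,m_j/m_i$. Lemma~\ref{monoidal}(3) and \eqref{parity} give
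\[
N_yN_x=\sum_z\gamma_{y,x}^zN_z,\qquad C_yC_x=\sum_z\gamma_{y,x}^zC_z .
\]
Hence $N^r=\sum_zb_{r,z}N_z$ and $C^r=\sum_zb_{r,z}C_z$ for $r\geq1$, with the same non-negative integers $b_{r,z}$.

Let $\Sigma(\cdot)$ denote the sum of all entries of a matrix. By \eqref{colour} and Lemma~\ref{positive}(2), every $\Sigma(C_z)$ is a positive real number. Choose $\kappa>0$ with $\Sigma(C_z)\ge\kappa\Sigma(N_z)$ for all $z\in J$. Then $\Sigma(C^r)\ge\kappa\Sigma(N^r)$ for all $r\geq 1$. So the spectral radius of $C$ is at least that of $N$.

Apply Wielandt's theorem to the matrix with entries $C(j,i)\,m_i/m_j$. We obtain $C(j,i)=\zeta N(j,i)\,w_j/w_i$, with $|\zeta|=1$ and $|w_i|=m_i$. Now $C(j,i)$ is the sum of $N(j,i)$ eigenvalues of absolute value $m_j/m_i$. Hence all of them equal $\zeta w_j/w_i$. Finally $\zeta=1$, because $1\in\Lambda(i,i)$ by Lemma~\ref{positive}(1).

\medskip
{\it Claim 2: $T$ is diagonalisable on each $V_x(j,i)$.}

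Let $b$ be the largest size of a Jordan block on any of these spaces, attained on $V_x(j,i)$. In characteristic zero, the tensor product of invertible Jordan blocks of sizes $b$ and $b'$ has a block of size $b+b'-1$. Tensor $V_x(j,i)$ with a non-zero space $V_y(i,j)$. By Lemma~\ref{monoidal}(3), some $V_z(i,i)$ has a block of size $b$. The same lemma, applied to $V_z(i,i)\otimes V_z(i,i)$, gives $2b-1\le b$. So $b=1$.

\medskip
The two claims together prove the proposition.
\end{proof}

\subsection{The Frobenius form}

\begin{theorem}\label{nakayama}
Let $W$ be a finite Coxeter group and $\cM$ a simple module category. Its algebra has a grading $B=B_0\oplus\dots\oplus B_{2a}$, with $B_0=\bigoplus_i\mC\id_{P_i}$, and a non-degenerate linear form $t$, supported on $B_{2a}$, such that
\[
t(g\circ f)=(-1)^k\,t(f\circ g)\qquad\text{for all }f\in B_k,\ g\in B .
\]
\end{theorem}

\begin{proof}
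Write $G_i=F_{d_i}$. By adjunction, $f:P_i\to P_j$ corresponds both to
\[
\tilde f=c_{G_j}\circ G_j^*(f):G_j^*G_iL_i\to L_j\quad\text{and to}\quad\hat f=G_i^*(f)\circ u_{G_i}:L_i\to G_i^*G_jL_j .
\]
The triangle identities give $\tilde f^{\,\flat}=\hat f$ and $\hat f^{\,\flat}=\tilde f$.

We say that $f$ has {\it degree $k$} if $\tilde f$ is a sum of maps $v\circ p_{L_i}$, where $z\in J$, $v\in V_z(j,i)$, and $p:G_j^*G_i\to F_z$ has degree $k-a$.

\medskip
{\it Claim 1: This defines a grading of $B$ as in the statement.}

The restriction of such a $p$ to a summand in degree $a-k'$ has degree $k-k'$. It is zero if $k<k'$. If $k>k'$, it is radical on $L_i$ by Lemma~\ref{radical}, and so is killed by $v$. Thus $f$ has degree $k$ exactly when $\tilde f$ vanishes on all summands except those in degree $a-k$. This gives a direct sum decomposition, with $0\le k\le2a$. By (F1) and (F2), the degree zero part of $\Hom(P_i,P_j)$ has dimension $\delta_{i,j}$. By \eqref{factor}, $\id_{P_i}$ has degree $0$ and $\rho^a_{P_i}$ has degree $2a$.

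Let $f:P_i\to P_j$ and $g:P_j\to P_l$ have degrees $k$ and $k'$. We may assume that $\tilde f=v\circ p$ and $\tilde g=v'\circ p'$, where $p$ and $p'$ have targets $F_z$ and $F_{z'}$. Since $f=G_j(\tilde f)\circ u_{G_j^*}$, we have
\[
\widetilde{g\circ f}=v'\circ F_{z'}(v)\circ\bigl((p'\otimes p)\circ(G_l^*\,u_{G_j^*}\,G_i)\bigr)_{L_i}.
\]
By Lemma~\ref{extreme}, $v'\circ F_{z'}(v)$ factors through the projection of $F_{z'}F_z$ onto $(F_{z'}F_z)_0$, which has degree $a$. Since $a+(k'-a)+(k-a)=k+k'-a$, the composite $g\circ f$ has degree $k+k'$. This proves Claim~1.

\medskip
By (F1) we also have, for $z\in J$,
\begin{equation}\label{degreeparity}
F_z\text{ occurs in }G_j^*G_i\text{ in degree }a-k\quad\Longrightarrow\quad\sigma(z)=(-1)^k .
\end{equation}

{\it Claim 2: If $f:P_i\to P_j$ has degree $k$ and $g:P_j\to P_i$ is arbitrary, then $w_i\,\tau(g\circ f)=(-1)^kw_j\,\tau(f\circ g)$.}

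By \eqref{move} we have $\tau(f\circ g)=\pa{\tilde f}{\hat g}$ and
\[
\tau(g\circ f)=\pa{\tilde g}{\hat f}=\pa{\hat g^{\,\flat}}{\tilde f^{\,\flat}}=\pa{T\tilde f}{\hat g}.
\]
Proposition~\ref{scalar}, Lemma~\ref{monoidal}(1) and \eqref{degreeparity} give $T\tilde f=(-1)^k(w_j/w_i)\tilde f$. This proves Claim~2.

\medskip
By Proposition~\ref{topsocle}, the socle of $B$ is spanned by the maps $\rho^a_{P_i}$. It contains $B_{2a}$, so it equals $B_{2a}$. Define $t$ by $t(\rho^a_{P_i})=w_i$ and $t(B_k)=0$ for $k<2a$. By Lemma~\ref{positive}(1), $t=w_i\tau$ on the degree $2a$ part of $\End(P_i)$. So Claim~2, for $g$ of degree $2a-k$, gives the stated identity. Every non-zero one-sided ideal of $B$ meets the socle, and therefore contains some $\rho^a_{P_i}$. Hence $t$ is non-degenerate.
\end{proof}

\subsection{A characterisation of symmetry}

\begin{lemma}\label{connected}
The algebra of a simple module category has only one block.
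\end{lemma}

\begin{proof}
Let $s$ be a simple reflection with root $\alpha$, and let $L$ be simple with $F_sL\neq0$. Let $q:F_sL\to X$ be the projection onto the top. The map $\delta:f\otimes g\mapsto f\otimes1\otimes g$ and the map $(F_s\alpha F_s)\circ\delta$ identify $F_s\oplus F_s$ with $F_sF_s$. Therefore $\Hom(F_sL,L)^{\oplus2}\cong\End(F_sL)\neq0$, and $L$ is a summand of $X$.

Since $\alpha$ kills the semisimple module $X$, the map $F_s(q)\circ\delta_L:F_sL\to F_sX$ is surjective. By adjunction, $F_s$ kills no simple summand of $X$. Comparing lengths, we get $X=L$. So $F_sL$ lies in the block of $L$. Thus $\cS$ preserves each block, and the claim follows because $\cM$ is simple.
\end{proof}

Each left cell $\mathcal L\subset J$ has a {\it cell $2$-representation} (\cite[Section~4.5]{MM1}, \cite{MM3}). This is a simple module category with apex $J$. It has a simple module $L$ such that the modules $F_xL$, $x\in\mathcal L$, form a complete and irredundant list of indecomposable projectives.

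\begin{theorem}\label{criterion}
For a simple module category with apex $J$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item its algebra $B$ is symmetric;
\item for every $i$, we have $V_x(i,i)=0$ for all odd $x\in J$;
\item for some $i$, we have $V_x(i,i)=0$ for all odd $x\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

(iii)$\Rightarrow$(i): Assume that (iii) holds for $i=1$. The sets $\Pi(j,i)=\{\sigma(x)\mid V_x(j,i)\neq0\}$ are non-empty. By Lemma~\ref{monoidal}(3) and \eqref{parity}, they satisfy $\Pi(k,j)\Pi(j,i)\subset\Pi(k,i)$. As $\Pi(1,1)=\{1\}$, each of them has one element, and $\Pi(j,i)=\{e_je_i\}$ for some signs $e_i$. By \eqref{degreeparity}, $e_ie_j=(-1)^k$ whenever $\Hom(P_i,P_j)$ is non-zero in degree $k$. Multiplying $t$ by $e_i$ on $\End(P_i)$ therefore gives a non-degenerate symmetric form.

(i)$\Rightarrow$(ii): By Theorem~\ref{nakayama} there is a unit $b\in B$ with $bf=(-1)^kfb$ for all $f\in B_k$. Write its degree zero part as $\sum_ie_i\id_{P_i}$, with $e_i\in\mC^\times$. Then $e_j=(-1)^ke_i$ whenever $\Hom(P_i,P_j)$ is non-zero in degree $k$. Put
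\[
J'=\{z\in J\mid e_j=\sigma(z)e_i\text{ whenever }V_z(j,i)\neq0\}.
\]
It suffices to show that $J'=J$. By Lemma~\ref{monoidal}(3) and \eqref{parity},
\begin{equation}\label{closed}
z,x\in J',\quad\gamma_{z,x}^y\neq0\quad\Longrightarrow\quad y\in J'.
\end{equation}

Let $J_1$ be the set of $z\in J$ such that $F_z$ is a summand of some $F_{d'}F_d$ with $d,d'\in\cD$. If $V_z(j,i)\neq0$ for such $z,d,d'$, then $\Hom(F_dL_i,F_{d'}L_j)\neq0$. So $d=d_i$ and $d'=d_j$. By \eqref{degreeparity}, $\Hom(P_i,P_j)$ is then non-zero in a degree $k$ with $(-1)^k=\sigma(z)$. Hence $\cD\subset J_1\subset J'$.

Now let $\mathcal L\subset J$ be a left cell, and consider its cell $2$-representation, with $L$ as above. Let $x,y\in\mathcal L$ satisfy $\Hom(F_xL,F_yL)\neq0$. By Proposition~\ref{topsocle} and adjunction, there is $z\in J_1$ such that $F_yL$ is a summand of $F_z(\hd F_xL)$. By Lemma~\ref{extreme} and (F2), this means that $\gamma_{z,x}^y\neq0$. So $x\in J'$ implies $y\in J'$, by \eqref{closed}.

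The relation $\Hom(F_xL,F_yL)\ne0$ is symmetric by Theorem~\ref{nakayama}, and it connects all of $\mathcal L$ by Lemma~\ref{connected}. As $\mathcal L$ meets $\cD$, we conclude that $\mathcal L\subset J'$.
\end{proof}

\section{Applications}\label{s4}

\subsection{Cell $2$-representations}

\begin{cor}\label{cells}
For every left cell $\mathcal L$ of a finite Coxeter group, the algebra of the cell $2$-representation is symmetric.
\end{cor}

\begin{proof}
Let $L$ be as above, and let $d$ be the Duflo involution in $\mathcal L$. Assume $\Hom(F_xL,L)\ne0$ with $x\in J$. Then $x\in\mathcal L$ by \eqref{colour}, so $F_xL$ is the projective cover $F_dL$ of $L$. Hence $x=d$, which is even. Now apply Theorem~\ref{criterion}.
\end{proof}

If $B$ is symmetric, then so is the endomorphism algebra of every finitely generated projective $B$-module. In particular this applies to $\End(\bigoplus_{x\in\mathcal L\cap\mathcal L^{-1}}F_xL)$, which is the algebra in the question from \cite{MMMTZ}.

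\subsection{Irreducible Coxeter groups}

For $d\in\cD$ let $\cH_d=\{x\in J\mid d(x)=d(x^{-1})=d\}$. By \eqref{colour} and adjunction, $V_x(i,i)\neq0$ implies $x\in\cH_{d_i}$. For irreducible $W$, Lusztig proved the following dichotomy (\cite[1.3]{Lu2}). Either all elements of all the sets $\cH_d\subset J$ are even, or each $\cH_d$ consists of $d$ and one odd involution. In the second case $J$ is called {\it exceptional}. Exceptional cells exist exactly in the types $E_7$, $E_8$, $H_3$ and $H_4$.

The next lemma handles these cells. It is a counterpart of Ostrik's theorem that their asymptotic categories in types $E_7$ and $E_8$ have a non-trivial associator (\cite{Os}).

\begin{lemma}\label{even}
If $x\in J$ is an odd involution, then $\dim V_x(i,i)$ is even for every $i$.
\end{lemma}

\begin{proof}
Let $F_x$ be the image of the idempotent $e$ on the Bott--Samelson bimodule $G$. Since $x=x^{-1}$, both $G$ and $G^*$ belong to reduced expressions of $x$. Let $\varphi:G^*\to G$ be a composite of the morphisms attached to braid moves. These morphisms preserve the vector $1\otimes\dots\otimes1$, and by cyclicity their mates are morphisms of the same kind (\cite{EW2}). The idempotents $e$ and $e^*$ also fix $1\otimes\dots\otimes1$, which spans the component of lowest degree.

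So $\beta=e\varphi e^*$ and $\beta^*=e\varphi^*e^*$ are degree zero morphisms $F_x^*\to F_x$ which agree, and are non-zero, on this vector. The space of such morphisms is one-dimensional. Hence $\beta=\beta^*$, and $\beta$ is an isomorphism.

The formula $(f,f')=\pa f{\beta\circ f'^\flat}$ defines a non-degenerate bilinear form on $V_x(i,i)$. On this space $T=-1$, by Proposition~\ref{scalar}. Therefore
\[
-(f,f')=\pa{(\beta\circ f'^\flat)^\flat}{f^\flat}=\pa{f'\circ\beta^*}{f^\flat}=(f',f).
\]
The form is symplectic, so the dimension is even.
\end{proof}

\begin{theorem}\label{irreducible}
If $W$ is an irreducible finite Coxeter group, then the algebra of every simple module category is symmetric. The same holds if $W$ has no component of type $E_7$, $E_8$, $H_3$ or $H_4$, and if all components of $W$ but one are of type $A$.
\end{theorem}

\begin{proof}
Cells in a product are products of cells, and $a$ is additive. In type $A$ we have $\cH_d=\{d\}$. So Lusztig's dichotomy holds for all the groups in the statement.

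Suppose that $V_x(i,i)\ne0$ with $x$ odd, and put $d=d_i$. Then $\cH_d=\{d,x\}$ and $x=x^{-1}$. By Lemma~\ref{monoidal}(3), the space $V_x(i,i)\otimes V_x(i,i)$ embeds into $\bigoplus_zV_z(i,i)^{\oplus\gamma_{x,x}^z}$. By \eqref{parity} and (F2), this sum is the one-dimensional space $V_d(i,i)$. Hence $\dim V_x(i,i)=1$, which contradicts Lemma~\ref{even}. Theorem~\ref{criterion} completes the proof.
\end{proof}

\subsection{Arbitrary Weyl groups}

We say that a root system {\it has a bad pair} if it has two different irreducible components, one of type $E_7$ or $E_8$ and the other of type $F_4$ or $E_8$. We use the same term for Weyl groups and for semisimple Lie algebras.

Let $\cA_d$ be Lusztig's asymptotic fusion category of $\cH_d$. Its simple objects are denoted by $A_x$, $x\in\cH_d$, and its fusion coefficients are the $\gamma_{x,y}^z$. For a product of Coxeter groups it is the Deligne product of the categories of the factors. We quote two results.

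\begin{enumerate}[(C1)]
\item For each $d\in\cD$, simple module categories $\cM$ with apex $J$ correspond bijectively, up to equivalence, to indecomposable semisimple $\cA_d$-module categories $\cN$. The simple objects $Y_i$ of $\cN$ correspond to the $L_i$ with $d_i=d$, and $\dim V_x(j,i)=[A_xY_i:Y_j]$ for $x\in\cH_d$. This is the main theorem of \cite{MMMTZ}, together with the description of the lifted $2$-representations in Section~5 of that paper.
\item Let $W$ be an irreducible Weyl group. If $J$ is not exceptional, one can choose $d$ with $\cA_d\simeq\Rep(\Gamma)$, where $\Gamma$ is $(\mZ/2)^r$, $S_3$, $S_4$ or $S_5$. The groups $S_4$ and $S_5$ occur for one cell each, in types $F_4$ and $E_8$ respectively. If $J$ is exceptional, then $\cA_d\simeq\Vect_{\mZ/2}^{\omega_0}$, where $\omega_0$ is the non-trivial class in $H^3(\mZ/2,\mC^\times)$. See \cite{BFO,Os} and the summary in \cite{MMMTZ}.
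\end{enumerate}

\begin{theorem}\label{weyl}
Let $W$ be a Weyl group. The algebras of all simple module categories are symmetric if and only if $W$ has no bad pair.
\end{theorem}

\begin{proof}
Fix $J$, and let $k$ be the number of its exceptional factors. If $k=0$, all algebras with apex $J$ are symmetric by Theorem~\ref{criterion}. So let $k\geq1$. By (C2) we can choose $d$ with
\[
\cA_d\simeq\Vect_Z^\omega\boxtimes\Rep(\Gamma),\qquad Z=(\mZ/2)^k,
\]
where $\omega$ is the product of the classes $\omega_0$, and $\Gamma$ is a product of groups from (C2). Let $\pi:Z\to\mZ/2$ be the sum of the coordinates. A simple object is odd exactly when its $Z$-component $z$ has $\pi(z)\neq0$. For such $z$, the restriction of $\omega$ to $\langle z\rangle$ is an odd power of $\omega_0$, and so is non-trivial.

Let $\cM$ correspond to $\cN$. By Theorem~\ref{criterion} and (C1), $B$ fails to be symmetric exactly when $Y_i$ is a summand of $A_xY_i$ for some $i$ and some odd $x$. As odd objects exist, this is equivalent to $\cN$ being indecomposable over the even part $\Vect_{\ker\pi}^\omega\boxtimes\Rep(\Gamma)$.

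The categories $\Rep(\Gamma)$ and $\Vect_\Gamma$ are Morita equivalent (\cite[Section~7.12]{EGNO}). For every fusion category $\cC$, this identifies the module categories over $\cC\boxtimes\Rep(\Gamma)$ with those over $\cC\boxtimes\Vect_\Gamma$. The identification is compatible with direct sums and with restriction to fusion subcategories of $\cC$. We may therefore replace $\cA_d$ by $\Vect^\omega_{Z\times\Gamma}$, inflating $\omega$ and $\pi$ to $Z\times\Gamma$.

A transitive set $(Z\times\Gamma)/K$ is the set of simple objects of a module category over $\Vect^\omega_{Z\times\Gamma}$ exactly when $\omega|_K$ is trivial (\cite[Section~9.7]{EGNO}). It remains transitive under $\ker\pi$ exactly when $\pi(K)\neq0$. Thus a non-symmetric algebra with apex $J$ exists if and only if
\begin{equation}\label{subgroup}
\text{some subgroup }K\subset Z\times\Gamma\text{ has }\pi(K)\neq0\text{ and }\omega|_K\text{ trivial.}
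\end{equation}

Assume first that $\Gamma$ has no element of order $4$. If $\pi(K)\ne0$, then an odd power of a suitable element of $K$ is an involution outside $\ker\pi$. The class $\omega$ is non-trivial on the subgroup it generates, so \eqref{subgroup} fails.

Assume now that $g\in\Gamma$ has order $4$. Let $z$ generate the first factor of $Z$, and put $K=\langle(z,g)\rangle\cong\mZ/4$. Then $\omega|_K$ is the inflation of $\omega_0$. The group $H^3(\mZ/m,\mC^\times)=H^4(\mZ/m,\mZ)\cong\mZ/m$ is generated by $\xi_m^2$, where $\xi_m\in H^2(\mZ/m,\mZ)$ is the class of a faithful character. Inflation sends $\xi_2$ to $2\xi_4$, and hence $\omega_0=\xi_2^2$ to $4\xi_4^2=0$. So \eqref{subgroup} holds.

Finally, by (C2), a cell with $k\ge1$ and an element of order $4$ in $\Gamma$ exists exactly when $W$ has a bad pair.
\end{proof}

\section{Projective-injectives attached to a simple $\mg$-module}\label{s5}

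Let $\mg$ be a semisimple complex Lie algebra and $L$ a simple $\mg$-module. Recall that $\cT(L)$ is the full subcategory of $\mg$-modules formed by the summands of the modules $V\otimes L$, with $V$ finite dimensional. Its morphism spaces are finite dimensional, because the Bernstein degree bounds the number of copies of $L$ in a semisimple quotient of $V\otimes L$ (see \cite[Section~2]{MMM}).

We call $Q\in\cT(L)$ {\it projective} if every surjection $X\to Q$ with $X\in\cT(L)$ splits. We call it {\it injective} if every injection $Q\to X$ with $X\in\cT(L)$ splits.

\begin{theorem}\label{lie}
Let $L$ be an arbitrary simple $\mg$-module.
\begin{enumerate}[(1)]
\item The projective and the injective objects of $\cT(L)$ coincide. Every object of $\cT(L)$ is a quotient of such an object, and embeds into such an object.
\item Assume that $\mg$ is simple or, more generally, has no bad pair. Then $\End_\mg(Q)$ is symmetric for every projective object $Q$ of $\cT(L)$.
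\end{enumerate}
\end{theorem}

\subsection{Projective functors}

Let $\cZ_\chi$ be the category of $\mg$-modules with generalised central character $\chi$. Projective functors are the summands of the functors $V\otimes\bullet$ between these categories. They are exact and have biadjoints which are again projective.

Choose a regular dominant weight $\lambda$ such that the central character of $L$ is that of a weight in $\lambda+\Xi$, where $\Xi$ is the lattice of integral weights. Let $\chi$ be the central character of $\lambda$. From now on $W$ is the integral Weyl group of $\lambda$. Let $\cP$ be the category of projective endofunctors of $\cZ_\chi$. Let $\cP_0\subset\cP$ consist of those coming from modules $V$ with weights in the root lattice. We use the following facts (see also the summary in \cite[Section~2]{MMM}).

\begin{enumerate}[(P1)]
\item For each central character $\chi'$ occurring in $\cT(L)$ there is a translation functor $\Theta:\cZ_\chi\to\cZ_{\chi'}$, with biadjoint $\Theta^*$, such that $\Theta\Theta^*\cong\operatorname{Id}^{\oplus m}$ for some $m\geq1$ (\cite{BG}, \cite[Kapitel~4]{Ja}).
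\item $\cP$ has finitely many indecomposable objects. The invertible ones form a finite group $\Omega$ which normalises $\cP_0$. Every indecomposable has the form $G\varpi$ with $G\in\cP_0$ and $\varpi\in\Omega$. This follows from the classification in \cite{BG}: for $\varpi$ one takes the translation from $\lambda$ to a dominant weight in $\lambda+\Xi$ with central character $\chi$.
\item There is a $\mC$-linear monoidal functor $\cS\to\cP_0$ which sends the $F_x$ to the indecomposable objects of $\cP_0$. Under it, $R_+$ acts nilpotently on finitely generated modules. This is Soergel's description of projective functors (\cite{So1,So2}); for non-integral $\lambda$ see also \cite{Vu}.
\end{enumerate}

Simple transitivity for arbitrary simple $\mg$-modules was conjectured in \cite{MMM} and proved there in type $A$. We prove the form of it that we need. Subcategories are understood to be full and closed under finite direct sums and summands.

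\begin{prop}\label{simple}
Let $L$ be simple with central character $\chi$.
\begin{enumerate}[(1)]
\item The category $\add(\cP_0L)$ has a unique minimal non-zero $\cP_0$-stable subcategory $\cY_L$. It is a simple module category.
\item Every object of $\add(\cP_0L)$ is a quotient of an object of $\cY_L$, and embeds into one.
\item If a simple $\mg$-module $L'$ is the image of a morphism in $\cY_L$, then $\cY_{L'}=\cY_L$.
\end{enumerate}
\end{prop}

\begin{proof}
The category $\add(\cP_0L)$ has finitely many indecomposable objects. So it has a minimal non-zero stable subcategory $\cY$, which is a module category by (P3).

Let $I$ be a stable ideal of $\cY$ containing a non-zero morphism $f:X_1\to X_2$. Write $X_2$ as a summand of $GL$. By adjunction there is a morphism $h:G^*X_2\to L$ such that $h\circ G^*(f)$ is non-zero, and hence surjective. Any $X\in\cY$ is a summand of some $HL$. The composite
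\[
HG^*X_1\xrightarrow{HG^*(f)}HG^*X_2\xrightarrow{H(h)}HL\longrightarrow X
\]
is surjective, and it lies in $I$. Thus every object of $\cY$ is the target of a surjection in $I$. Composing such surjections shows that $I$ is not nilpotent. So $I$ is not contained in the radical of $\cY$, and it contains the identity of a non-zero object. By minimality, $I$ contains all identities. Hence $\cY$ is simple.

If $X\neq0$ is a summand of $GL$, then by adjunction $L$ is a quotient and a submodule of $G^*X$. Taking $X\in\cY$ and applying projective functors gives (2) for $\cY$. It also shows that $L$ is the image of a morphism in $\cY$.

Let $D$ be as in Section~\ref{s2}, for the apex $J$ of $\cY$. Let $L'$ be a simple $\mg$-module which is the image of a morphism $f$ in $\cY$. By Subsection~\ref{simplemod}, $D(f)$ is non-zero and is isomorphic in $\cY$ to the direct sum of an identity and a zero morphism. Its image as a map of $\mg$-modules is $DL'$. Therefore
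\begin{equation}\label{image}
0\neq DL'\in\cY .
\end{equation}

This applies to $L'=L$. Moreover, the cells above $J$ kill $L$, since they kill $\cY$. So for any non-zero summand $X$ of any $GL$, the module $DG^*X$ lies in $\add(DL)\subset\cY$. It is non-zero, as it maps onto $DL$. Hence every non-zero stable subcategory contains $\cY$, which completes (1) and (2). Finally, \eqref{image} shows that $\cY\subset\add(\cP_0L')$. So (3) follows from the uniqueness in (1), applied to $L'$.
\end{proof}

\subsection{Proof of Theorem~\ref{lie}}

\begin{proof}
Assume first that $L$ has central character $\chi$. Let $\cY$ be the additive closure of the categories $\cY_{\varpi L}$, $\varpi\in\Omega$. By the uniqueness in Proposition~\ref{simple}(1), $\Omega$ permutes these categories. So $\cY$ is $\cP$-stable. By (P2) and Proposition~\ref{simple}(2), every object of $\cT(L)\cap\cZ_\chi=\add(\cP L)$ is a quotient of an object of $\cY$, and embeds into one.

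\medskip
{\it Claim: Two of the categories $\cY_{\varpi L}$ either coincide or have no non-zero morphisms between them.}

Let $L'$ and $L''=\varpi L'$ be in the $\Omega$-orbit of $L$, and assume that there is a non-zero morphism from $\cY_{L'}$ to $\cY_{L''}$. By adjunction, $L''$ is a quotient of $GL'$ for some $G\in\cP_0$. Applying powers of $\varpi$, we see that $\varpi^{r+1}L'$ is a quotient of $G_r\varpi^rL'$ with $G_r\in\cP_0$. Since $\varpi$ has finite order, $L'$ is a quotient of $HL''$ for some $H\in\cP_0$. So $L''$ embeds into $H^*L'$. By Proposition~\ref{simple}(2), $L''$ is the image of a morphism in $\cY_{L'}$. The Claim now follows from Proposition~\ref{simple}(3).

\medskip
Thus $\cY$ is the category of projective modules over a product of algebras of simple module categories. This product is self-injective. Hence all epimorphisms and monomorphisms of the additive category $\cY$ split. In particular, surjective and injective $\mg$-homomorphisms between objects of $\cY$ split.

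If $\mg$ has no bad pair, then neither has $W$. Indeed, a root subsystem of type $E_7$ lies in a component of type $E_7$ or $E_8$, and one of type $F_4$ or $E_8$ is itself a component. For reasons of rank, two orthogonal such subsystems lie in different components. So in this case the endomorphism algebras of objects of $\cY$ are symmetric, by Theorem~\ref{weyl}. For simple $\mg$, Theorem~\ref{irreducible} suffices: if $W$ has a component of type $E_7$ or $E_8$, then $W$ is of type $E_7$, $E_8$ or $E_7\times A_1$.

Now fix $\chi'$ and $\Theta$ as in (P1). Every $X\in\cT(L)\cap\cZ_{\chi'}$ is a summand of $\Theta\Theta^*X$. So it is a quotient of an object of $\Theta\cY$, and embeds into one. Note that $\Theta^*\Theta\cY\subset\cY$.

Let $Q\in\cT(L)\cap\cZ_{\chi'}$ satisfy $\Theta^*Q\in\cY$, and let $f:X\to Q$ be a surjection. Covering $\Theta^*X$ by an object of $\cY$ shows that $\Theta^*(f)$ splits. Hence $\Theta\Theta^*(f)\cong f^{\oplus m}$ splits, and so does $f$. Thus $Q$ is projective, and dually it is injective. Conversely, a projective or injective $Q$ is a summand of an object of $\Theta\cY$, so $\Theta^*Q\in\cY$. This proves (1).

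For (2) we pass from the regular to the singular case (compare the appendix to \cite{HL}). Let $Q\in\cT(L)\cap\cZ_{\chi'}$ be projective, and put $A=\End_\mg(Q)$. As $A$-bimodules,
\[
\End_\mg(\Theta^*Q)\cong\Hom_\mg(Q,\Theta\Theta^*Q)\cong A^{\oplus m}.
\]
The left hand side is a symmetric algebra, so $A^{\oplus m}\cong(A^*)^{\oplus m}$ as $A$-bimodules. By the Krull--Schmidt theorem, $A\cong A^*$.

It remains to treat the case where $L$ has a central character $\chi'\neq\chi$. The module $\Theta^*L$ is non-zero and finitely generated, so it has a simple quotient $L'$. By adjunction and (P1), $\Theta L'$ is a non-zero quotient of $L^{\oplus m}$. Hence $\cT(L)\subset\cT(L')$. On the other hand, every object of $\cT(L')$ is a quotient of an object of $\cT(L)$. So all projective objects of $\cT(L')$ lie in $\cT(L)$. By (1) for $L'$, they are exactly the projective objects of $\cT(L)$, and also exactly the injective ones. The theorem for $L$ therefore follows from the theorem for $L'$.
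\end{proof}

\begin{cor}\label{catO}
If $L$ is a simple module in category $\cO$, then the conclusion of Theorem~\ref{lie}(2) holds for every semisimple $\mg$.
\end{cor}

\begin{proof}
The module $L$ is an outer tensor product $L^1\boxtimes\dots\boxtimes L^r$ of simple modules over the simple ideals of $\mg$. By Theorem~\ref{lie}(1), every object of $\cT(L)$ is a quotient of some $Q^1\boxtimes\dots\boxtimes Q^r$ with $Q^i$ projective in $\cT(L^i)$. A projective object is therefore a summand of such a product. The endomorphism algebra of the product is a tensor product of symmetric algebras, and the claim follows.
\end{proof}

\begin{exs}\mbox{}
\begin{enumerate}[1.]
\item Let $L$ be the simple tilting module in the principal block of $\cO^\p$. Then $\cT(L)$ is the category of tilting modules in $\cO^\p$ with integral weights (\cite{CI} and (P1)). It contains the projective-injective modules of all integral blocks, and these are projective in $\cT(L)$. So Corollary~\ref{catO} contains the symmetry theorems of \cite{MS1} and \cite{HL}.
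\item Each right cell $\mathcal R$ defines a subcategory $\cO_0^{\hat{\mathcal R}}$ of the principal block of $\cO$, stable under projective functors (\cite{MS2}). Its projective-injective modules are obtained by applying projective functors to the simple module indexed by the Duflo involution of $\mathcal R$. By Corollary~\ref{catO}, their endomorphism algebras are symmetric for every $\mathcal R$.
\item For simple $\mg$, Theorem~\ref{lie} also applies to all simple Harish-Chandra modules, Whittaker modules and non-holonomic modules.
\end{enumerate}
\end{exs}

\begin{remark}
One case is not decided here: $\mg$ has a bad pair and $L$ is not an outer tensor product. Theorem~\ref{nakayama} still describes the Nakayama automorphism for $\cY_L$. However, we do not know whether the non-symmetric module categories of Theorem~\ref{weyl} are of the form $\cY_L$. This is an instance of a realisation question raised in \cite[1.3]{MMM}.
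\end{remark}

\end{document}
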